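\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Nc}{\mathcal N}
\newcommand{\ot}{\otimes}
\newcommand{\un}{\underline}
\newcommand{\one}{\underline{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Frobenius extensions over non-separable algebras]
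{On Frobenius extensions of non-separable algebras in monoidal categories, with applications to wreaths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monoidal category, Frobenius extension, separable algebra, flat module, Nakayama automorphism, wreath product}
\subjclass[2020]{Primary 18M05; Secondary 16L60, 16T05, 18C40}

\begin{abstract}
We characterize the Frobenius extensions $i:R\to S$ in a monoidal category, for every algebra $R$ that has a dual. If $R$ is Frobenius, then $i$ is Frobenius if and only if $S$ is Frobenius, the two Nakayama automorphisms are compatible, and $S$ is flat over $R$. This removes the separability hypothesis from a theorem of Bulacu and Torrecillas. We then determine when flatness can be omitted. In a sovereign tensor category this happens exactly when $R$ is absolutely flat, and in a finite tensor category exactly when $R$ is a product of simple algebras. It happens for all monoidal images of $R$ exactly when $R$ is separable. We also prove that every separable algebra in a tensor category is Morita equivalent to a separable Frobenius algebra, and we classify the finite symmetric tensor categories of characteristic zero whose separable algebras are all Frobenius. As an application, we characterize the Frobenius wreaths over any Frobenius algebra.
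\end{abstract}
\maketitle

\section{Introduction}

Frobenius extensions of rings go back to Kasch \cite{Ka}. They are the extensions for which induction and coinduction agree, and many of them come from pairs of Frobenius algebras $R\subseteq S$ over a field. If $S$ is projective over $R$ and the Nakayama automorphism of $S$ preserves $R$, then $S/R$ is Frobenius up to a twist, which compares the two Nakayama automorphisms. Forms of this principle are due to Pareigis \cite{Pa}, Fischman, Montgomery and Schneider \cite{FMS}, Kadison and Stolin \cite{KSt}, and Pike and Savage \cite{PS}.

Frobenius algebras make sense in any monoidal category $\Cc$, and Fuchs and Stigner \cite{FS} defined their Nakayama automorphisms when $\Cc$ is sovereign. Bulacu and Torrecillas \cite{BT} developed the theory of Frobenius extensions $i:R\to S$ in $\Cc$. They proved in \cite[Theorems 5.10 and 5.11]{BT} that, if $R$ is both Frobenius and separable, then $i$ is Frobenius if and only if $S$ has a Frobenius structure compatible with that of $R$. For sovereign $\Cc$, compatibility means that $i$ intertwines the Nakayama automorphisms. We call this equivalence the \emph{Nakayama criterion}. Their proof uses a separability morphism to lift duals from $\Cc$ to $R$-bimodules. They also ask in which monoidal categories all separable algebras are Frobenius, as they are over a field by the theorem of Eilenberg and Nakayama \cite{EN}.

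Later work on finite tensor categories suggests that separability is too restrictive, since the role of semisimple algebras is played there by exact algebras. Coulembier, Stroi\'nski and Zorman \cite{CSZ} showed that these are the finite products of simple algebras. Coulembier and Sherman \cite{CS} study their counterparts in other tensor categories, the absolutely flat algebras. Shimizu \cite{Sh} described the Frobenius algebras of a finite tensor category through the relative Serre functors of \cite{FSS}. His results show that an exact algebra is Morita equivalent to a Frobenius algebra, but need not be one.

The aim of this paper is to remove the hypotheses on $R$ from the theorem of Bulacu and Torrecillas, and to find the precise range of their criterion. In Section \ref{se:flat} we characterize the Frobenius extensions of any algebra $R$ with a right dual (Theorem \ref{th:general}). In a rigid category this covers all algebra extensions (Corollary \ref{co:rigid}). For Frobenius $R$ we obtain the Nakayama criterion with one more condition, the flatness of $S$ over $R$ on either side (Theorem \ref{th:main}). This condition is necessary, and it is automatic if $R$ is separable, so the results of \cite{BT} are special cases. We need no additive structure on $\Cc$.

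In Section \ref{se:range} we decide for which $R$ the criterion holds without the flatness condition. In a rigid abelian category it holds if and only if every $R$-module isomorphic to its Nakayama twist is flat. In a tensor category that is sovereign, braided or finite, this is equivalent to the absolute flatness of $R$. In the finite case it therefore means that $R$ is a product of simple algebras (Theorem \ref{th:range}). We also prove a converse to the theorem of \cite{BT}: $R$ is separable if and only if the criterion holds for its image under every strong monoidal functor (Theorem \ref{th:universal}).

Section \ref{se:sep} treats the question from \cite{BT} recalled above. We show that a separable algebra in a tensor category, finite or not, is Morita equivalent to an algebra that is both separable and Frobenius (Theorem \ref{th:EN}). This reduces the question, for tensor categories, to a condition on Nakayama twists (Corollary \ref{co:EN}). For finite symmetric tensor categories of characteristic zero the answer is explicit: all separable algebras are Frobenius if and only if the odd part of the associated supergroup has dimension at most two (Theorem \ref{th:super}). We do not settle the question for arbitrary monoidal categories. The same ideas give a biseparable ring extension that is not quasi-Frobenius, which answers a problem of Caenepeel and Kadison \cite{CK} (Example \ref{ex:rings}).

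Finally, in Section \ref{se:wreath} we show that the Nakayama criterion holds for wreath products over every Frobenius algebra.

\section{Preliminaries}

\subsection{Bimodules and duals}
We call a monoidal category \emph{admissible} if it has coequalizers and $\ot$ preserves them in each variable. The results of \cite{BT} quoted above assume this. A rigid category with coequalizers is admissible, and in a rigid abelian category $\ot$ is exact. Throughout, $\Cc$ is admissible with unit $\one$, and its constraints are suppressed. We say that an abelian category has \emph{finite length} if all its objects do. Tensor categories in the sense of \cite{EGNO} are rigid abelian of finite length.

An algebra $A$ has multiplication $\un m_A$, unit $\un\eta_A$, and categories of left and right modules ${}_A\Cc$ and $\Cc_A$. Algebras and bimodules form a bicategory, in which a right $A$-module is a $(\one,A)$-bimodule. For an $(A,B)$-bimodule $M$ and a $(B,A)$-bimodule $N$, we write $N\dashv M$ if there are bimodule morphisms
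\[
\ev:N\ot_AM\to B,\qquad \coev:A\to M\ot_BN
\]
satisfying the triangle identities. We then call $\ev$ a \emph{perfect pairing} and $\coev$ its \emph{copairing}. Adjunctions compose, so nesting one perfect pairing inside another gives a perfect pairing. For $A=B=\one$ we get the duals $X^*\dashv X\dashv{}^*X$ of an object $X$. A rigid category is \emph{sovereign} if its left and right duality functors coincide.

We write string diagrams in element notation. Letters $r,s,\dots$ denote input strands, and a morphism $w:\one\to X\ot Y$ is written $w^1\ot w^2$. Strands are never permuted, so each formula defines a morphism of $\Cc$. We also write $c^1\ot_Rc^2$ for $c:\one\to M\ot_RN$. This is legitimate because identities between morphisms with source $X\ot(M\ot_RN)\ot Y$ can be checked on $X\ot M\ot N\ot Y$.

Suppose that a right $R$-module $M$ has a right dual in $\Cc$, with pairing $\la-,-\ra$ and copairing $u$. Then ${}^*M$ is a left $R$-module via $r\varphi=u^1\la u^2r,\varphi\ra$, and
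\begin{equation}\label{eq:dualmod}
\la m,r\varphi\ra=\la mr,\varphi\ra,\qquad ru^1\ot u^2=u^1\ot u^2r.
\end{equation}
Hence $M\dashv{}^*M$ also in the bicategory of bimodules. Likewise, the left dual $Y^*$ of a left module $Y$ is a right module with $Y^*\dashv Y$. For rigid $\Cc$ these constructions are inverse anti-equivalences between $\Cc_R$ and ${}_R\Cc$.

\subsection{Frobenius extensions and separable algebras}
An \emph{algebra extension} is an algebra morphism $i:R\to S$. We usually omit $i$ from formulas. Following \cite[Definition 4.5]{BT}, it is \emph{Frobenius} if there are an $R$-bimodule morphism $E:S\to R$, called a \emph{Frobenius morphism}, and $c:\one\to S\ot_RS$ such that
\[
sc^1\ot_Rc^2=c^1\ot_Rc^2s,\qquad E(c^1)c^2=\un\eta_S=c^1E(c^2).
\]
These conditions are equivalent to
\begin{equation}\label{eq:dualbasis}
E(sc^1)c^2=s=c^1E(c^2s).
\end{equation}
They clearly imply \eqref{eq:dualbasis}. Conversely, \eqref{eq:dualbasis} gives the last two on putting $s=\un\eta_S$, and if $d$ is a second copy of $c$ it gives
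\[
sc^1\ot_Rc^2=d^1E(d^2sc^1)\ot_Rc^2=d^1\ot_RE(d^2sc^1)c^2=d^1\ot_Rd^2s.
\]

In particular, an algebra $A$ is Frobenius if and only if it has a \emph{Frobenius form}, that is, a morphism $\vartheta:A\to\one$ with $\vartheta\un m_A$ perfect. If $e$ is the copairing, we call $(\vartheta,e)$ a \emph{Frobenius pair}. Equivalently, $A^*$ exists and $A\cong A^*$ in $\Cc_A$, see \cite[Theorem 5.1]{BT}. The pairing $\vartheta\un m_A$ defines isomorphisms $\Phi^l_A:A\to A^*$ and $\Phi^r_A:A\to{}^*A$. For sovereign $\Cc$, the \emph{Nakayama automorphism} is $\Nc_A=(\Phi^l_A)^{-1}\Phi^r_A$.

An algebra $A$ is \emph{separable} if $\un m_A$ has a bimodule section. Equivalently, there is a \emph{separability morphism} $e:\one\to A\ot A$, with $ae^1\ot e^2=e^1\ot e^2a$ and $e^1e^2=\un\eta_A$.

\section{Frobenius algebra extensions and flatness}\label{se:flat}

We first need a notion of flatness that makes sense without exact sequences.

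\begin{definition}
A diagram $Y\to Y'\rightrightarrows Y''$ in ${}_R\Cc$ is a \emph{$\Cc$-split fork} if it is a split equalizer in $\Cc$. A right $R$-module $M$ is \emph{flat} if $M\ot_R-:{}_R\Cc\to\Cc$ takes $\Cc$-split forks to equalizers. Flat left modules are defined symmetrically.
\end{definition}

A $\Cc$-split fork is an equalizer in ${}_R\Cc$, because the forgetful functor reflects limits. Suppose that $R$ has a right dual $D={}^*R$, with copairing $u$. For $Y\in{}_R\Cc$ put
\[
\delta_Y:Y\to D\ot Y,\qquad \delta_Y(y)=u^1\ot u^2y.
\]
Let $R$ act on the first factor of a tensor product. By \eqref{eq:dualmod}, $\delta_Y$ is $R$-linear and we have a fork
\begin{equation}\label{eq:fork}
Y\xrightarrow{\ \delta_Y\ }D\ot Y\rightrightarrows D\ot D\ot Y,
\end{equation}
with parallel arrows $\delta_D\ot\Id_Y$ and $\Id_D\ot\delta_Y$. It is natural in $Y$. It is split in $\Cc$ by $\varepsilon\ot\Id_Y$ and $\varepsilon\ot\Id_{D\ot Y}$, where $\varepsilon=\la\un\eta_R,-\ra:D\to\one$.

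\begin{lemma}\label{le:flat}
Let $R$ be an algebra in $\Cc$.
\begin{itemize}
\item[(i)] A retract of a free module $X\ot R$ is flat. If $R$ is separable, all $R$-modules are flat.
\item[(ii)] If $\Cc$ is rigid abelian, then $M\in\Cc_R$ is flat if and only if $M\ot_R-$ is exact.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $(X\ot R)\ot_RY\cong X\ot Y$. Every functor preserves split equalizers, and a retract of an equalizer diagram is an equalizer diagram. If $e$ is a separability morphism, then $m\mapsto me^1\ot e^2$ is an $R$-linear section of the action $M\ot R\to M$.

(ii) An exact functor preserves equalizers. Conversely, let $M$ be flat. By \eqref{eq:fork}, $M\ot_R-$ is the equalizer of two natural transformations between the exact functors $(M\ot_RD)\ot-$ and $(M\ot_RD)\ot D\ot-$. So it is left exact, and it is always right exact.
\end{proof}

In the next result $R$ is not assumed to be Frobenius or separable.

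\begin{theorem}\label{th:general}
Let $i:R\to S$ be an algebra extension such that $R$ has a right dual $D$. An $R$-bimodule morphism $E:S\to R$ is a Frobenius morphism if and only if $S$ is a flat right $R$-module and the pairing
\[
b_E:S\ot(S\ot_RD)\to\one,\qquad b_E(s,t\ot_R\varphi)=\la E(st),\varphi\ra
\]
is perfect.
\end{theorem}
\begin{proof}
Put $P=S\ot_RD$ and $b=b_E$. To any $c:\one\to S\ot_RS$ we attach the morphism
\[
w_c=(\Id_S\ot_R\delta_S)c=(c^1\ot_Ru^1)\ot u^2c^2:\one\to P\ot S
\]
and the right $R$-linear morphism $f_c:S\to S$, $f_c(t)=c^1E(c^2t)$. The triangle identities for $u$, the left linearity of $E$ and \eqref{eq:dualmod} give
\begin{align}
b(s,w_c^1)w_c^2&=\la E(sc^1),u^1\ra u^2c^2=E(sc^1)c^2,\label{eq:z1}\\
w_c^1\,b(w_c^2,t\ot_R\varphi)&=c^1\ot_Ru^1\la u^2,E(c^2t)\varphi\ra=f_c(t)\ot_R\varphi.\label{eq:z2}
\end{align}

Suppose that $c$ satisfies \eqref{eq:dualbasis}. By \eqref{eq:z1} and \eqref{eq:z2}, $b$ is perfect with copairing $w_c$. Moreover, \eqref{eq:dualbasis} says that $E\un m_S:S\ot S\to R$ is a perfect pairing between the left module $S$ and the right module $S$. So $S\ot_R-:{}_R\Cc\to\Cc$ is right adjoint to $S\ot-$. It therefore preserves equalizers, and $S$ is flat.

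Conversely, suppose that $S$ is flat and that $b$ has a copairing $w:\one\to P\ot S$. Applying $S\ot_R-$ to \eqref{eq:fork} with $Y=S$, we obtain an equalizer
\[
S\ot_RS\to P\ot S\rightrightarrows P\ot D\ot S,
\]
with parallel arrows $\alpha=(\Id_S\ot_R\delta_D)\ot\Id_S$ and $\beta=\Id_P\ot\delta_S$. We claim that $\alpha w=\beta w$.

The nested pairing $r\ot s\ot p\ot\varphi\mapsto\la r,b(s,p)\varphi\ra$ between $R\ot S$ and $P\ot D$ is perfect. It is thus enough to compare the two morphisms $R\ot S\to S$ obtained by pairing with $\alpha w$ and $\beta w$. From $\beta w$ we get
\[
\la r,u^1\ra u^2\bigl(b(s,w^1)w^2\bigr)=rs.
\]
For $\alpha w$, note that pairing $r\ot s$ with $(\Id_S\ot_R\delta_D)(t\ot_R\varphi)$ gives
\[
\bigl\la r,\la E(st),u^1\ra u^2\varphi\bigr\ra=\la rE(st),\varphi\ra=b(rs,t\ot_R\varphi).
\]
Hence from $\alpha w$ we get $b(rs,w^1)w^2=rs$. This proves the claim.

It follows that $w=w_c$ for some $c:\one\to S\ot_RS$. Now \eqref{eq:z1} gives the first equality in \eqref{eq:dualbasis}, and \eqref{eq:z2} gives $f_c\ot_R\Id_D=\Id_P$. By flatness, $j=\Id_S\ot_R\delta_R:S\to P\ot R$ is an equalizer, hence a monomorphism. Since
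\[
jf_c=\bigl((f_c\ot_R\Id_D)\ot\Id_R\bigr)j=j,
\]
we have $f_c=\Id_S$. This is the second equality in \eqref{eq:dualbasis}.
\end{proof}

If $\Cc$ is rigid, the right dual of an $(A,B)$-bimodule is a $(B,{}^{**}A)$-bimodule. We can then eliminate $E$ from the statement.

\begin{corollary}\label{co:rigid}
Let $\Cc$ be rigid. An algebra extension $i:R\to S$ is Frobenius if and only if $S$ is a flat right $R$-module and $S\ot_R{}^*R\cong{}^*S$ as $(S,{}^{**}R)$-bimodules.
\end{corollary}
\begin{proof}
Duality identifies the $R$-bimodule morphisms $E:S\to R$ with the $(R,{}^{**}R)$-bimodule morphisms ${}^*R\to{}^*S$. By extension of scalars, these correspond to the $(S,{}^{**}R)$-bimodule morphisms $\Theta:S\ot_R{}^*R\to{}^*S$. We have $\la s,\Theta(t\ot_R\varphi)\ra=\la E(st),\varphi\ra$. So $\Theta$ is invertible if and only if $b_E$ is perfect.
\end{proof}

Now let $R$ have a Frobenius pair $(\vartheta,e)$. For an $R$-bimodule $X$ and a morphism $\lambda:X\to\one$, define $\lambda^l,\lambda^r:X\to R$ by
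\[
\lambda^l(x)=e^1\lambda(e^2x),\qquad\lambda^r(x)=\lambda(xe^1)e^2.
\]
The morphism $\lambda^l$ is left $R$-linear and $\vartheta\lambda^l=\lambda$. It is the only such morphism, since any left linear $E$ satisfies $E(x)=e^1\vartheta(e^2E(x))=(\vartheta E)^l(x)$. The same holds for $\lambda^r$ on the right. We call $\lambda$ \emph{compatible} if $\lambda^l=\lambda^r$. Thus $\lambda$ is compatible if and only if $\lambda=\vartheta E$ for a bimodule morphism $E:X\to R$.

We always have $\lambda(xr)=\vartheta(\lambda^r(x)r)$, and $\vartheta\un m_R$ is perfect. So for $X=S$ compatibility is equivalent to
\begin{equation}\label{eq:BT}
\lambda(s\,i(r))=\vartheta(\lambda^l(s)r),
\end{equation}
which is the identity appearing in \cite[Theorem 5.10]{BT}.

\begin{theorem}\label{th:main}
Let $R$ be a Frobenius algebra in $\Cc$ and $i:R\to S$ an algebra extension. The following are equivalent:
\begin{itemize}
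\item[(i)] $i$ is Frobenius;
\item[(ii)] $S$ has a compatible Frobenius form and is flat as a right $R$-module;
\item[(iii)] $S$ has a compatible Frobenius form and is flat as a left $R$-module.
\end{itemize}
If $\Cc$ is sovereign, a Frobenius form on $S$ is compatible if and only if its Nakayama automorphism satisfies $\Nc_S\,i=i\,\Nc_R$.
\end{theorem}
\begin{proof}
In Theorem \ref{th:general} take $D=R$, with pairing $\vartheta\un m_R$. By \eqref{eq:dualmod} the left action on $D$ is the regular one. So $S\ot_RD=S$ and $b_E=\vartheta E\un m_S$, which is perfect if and only if $\vartheta E$ is a Frobenius form. This proves (i)$\Leftrightarrow$(ii). Reversing the tensor product changes neither (i) nor compatibility, so (i)$\Leftrightarrow$(iii).

For the last assertion, let $\lambda$ be a Frobenius form on $S$ and put $E=\lambda^l$. The identity $\vartheta(rE(s))=\lambda(i(r)s)$ says that $E^*\Phi^l_R=\Phi^l_Si$. Condition \eqref{eq:BT} says that ${}^*E\,\Phi^r_R=\Phi^r_Si$. As ${}^*E=E^*$, it is equivalent to $\Phi^l_S\,i\,(\Phi^l_R)^{-1}\Phi^r_R=\Phi^r_Si$, that is, to $i\Nc_R=\Nc_Si$.
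\end{proof}

For separable $R$, Lemma \ref{le:flat}(i) turns this result into \cite[Theorems 5.10 and 5.11]{BT}. In general flatness cannot be dropped. Over a field $k$, the algebras $R=k[x]/(x^2)$ and $S=R\times R/(x)$ are commutative and Frobenius, but $S$ is not flat over $R$.

\section{The algebras that satisfy the Nakayama criterion}\label{se:range}

We next determine when the flatness condition in Theorem \ref{th:main} is redundant.

\begin{definition}
A Frobenius algebra $R$ \emph{satisfies the Nakayama criterion} if every algebra extension $R\to S$ for which $S$ has a compatible Frobenius form is Frobenius.
\end{definition}

This does not depend on the Frobenius pair of $R$, because $S$ has a compatible Frobenius form exactly when some $b_E$ is perfect.

Suppose that $\Cc$ is rigid. The algebra $R$ is a coalgebra, with $\un\Delta(r)=re^1\ot e^2$ and counit $\vartheta$. As in \cite{Ab}, the formulas $m\mapsto me^1\ot e^2$ and $y\mapsto e^1\ot e^2y$ identify right and left $R$-modules with right and left $R$-comodules. Left duality is an anti-equivalence from right to left comodules. We thus get an anti-equivalence $M\mapsto M^\dagger$ from $\Cc_R$ to ${}_R\Cc$. Here $M^\dagger$ is the object $M^*$, with the action determined by
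\[
e^1\ev(e^2\varphi,m)=\ev(\varphi,me^1)e^2.
\]
In other words, $M^\dagger$ is the left module, unique up to isomorphism, that admits a compatible perfect pairing $M^\dagger\ot M\to\one$.

The \emph{Nakayama twist} $\sigma M=(M^\dagger)^*$ is an autoequivalence of $\Cc_R$, and the object underlying $\sigma M$ is $M^{**}$. It plays the role of the relative Serre functor of \cite{FSS,Sh}. We call $M$ \emph{stable} if $\sigma M\cong M$. This means that $M^\dagger\cong{}^*M$, or equivalently that there is a compatible perfect pairing ${}^*M\ot M\to\one$.

\begin{theorem}\label{th:range}
Let $R$ be a Frobenius algebra in a rigid abelian category $\Cc$. The following are equivalent:
\begin{itemize}
\item[(i)] $R$ satisfies the Nakayama criterion;
\item[(ii)] every stable right $R$-module is flat.
\end{itemize}
Suppose that $\Cc$ has finite length and that $(-)^{**}$ has finite orbits on the isomorphism classes of simple objects. This holds for sovereign, braided and finite tensor categories. Then (i) and (ii) are equivalent to
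\begin{itemize}
\item[(iii)] $R$ is absolutely flat, that is, every right $R$-module is flat.
\end{itemize}
If $\Cc$ is a finite tensor category, they are also equivalent to
\begin{itemize}
\item[(iv)] $R$ is a finite product of simple algebras.
\end{itemize}
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i). Let $\lambda=\vartheta E$ be a compatible Frobenius form on $S$. The pairing $\lambda\un m_S$ is perfect and $R$-balanced, so it identifies the left module $S$ with ${}^*S$. It is compatible, because $E\un m_S$ is a bimodule morphism. Thus the right module $S$ is stable, hence flat, and Theorem \ref{th:main} applies.

(i)$\Rightarrow$(ii). Let $M$ be stable. Put $N={}^*M$, with pairing $\la-,-\ra$ and copairing $v$, and choose a compatible perfect pairing $\pi:N\ot M\to\one$. The object $S=N\ot M$ is an algebra with unit $v$ and product
\[
(n\ot m)(n'\ot m')=n\la m,n'\ra\ot m'.
\]
Define $i(r)=v^1\ot v^2r$. Then $i(r)(n\ot m)=rn\ot m$ and $(n\ot m)i(r)=n\ot mr$. So $i$ is an algebra morphism that induces the given bimodule structure on $N\ot M$. The pairing $\pi\un m_S$ is obtained by nesting $\la-,-\ra$ inside $\pi$, so $\pi$ is a compatible Frobenius form on $S$. By (i) and Theorem \ref{th:main}, $S$ is flat. Hence $N\ot(M\ot_R-)$ is exact.

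Let $Y\to Y'$ be a monomorphism in ${}_R\Cc$, and let $T$ be the kernel of $M\ot_RY\to M\ot_RY'$. Then $N\ot T=0$. Let $Q$ be the cokernel of $\la-,-\ra:M\ot N\to\one$. A triangle identity gives $Q\ot M=0$. Since $T$ is a subquotient of $M\ot Y$, also $Q\ot T=0$. Thus $T$ is a quotient of $M\ot N\ot T=0$, and $M$ is flat.

(ii)$\Rightarrow$(iii). Let $L$ be a simple right $R$-module, and let $X$ be a simple subobject of $L$ in $\Cc$. The simple module $\sigma^nL$ contains the $n$-th iterated double dual $X_n$ of $X$, so it is a quotient of $X_n\ot R$. Up to isomorphism there are finitely many modules $X_n\ot R$, each of finite length. Hence $\sigma^nL\cong L$ for some $n\geq1$. The module $L\oplus\sigma L\oplus\dots\oplus\sigma^{n-1}L$ is stable, so it is flat, and so is $L$.

It remains to see that flatness is preserved by extensions (compare the results on extensions of rigid objects in \cite{EP}). Applying $M\ot_R-$ to \eqref{eq:fork}, with $D=R$, gives a pair $M\ot Y\rightrightarrows M\ot R\ot Y$. Its equalizer $M\,\square\,Y$ is left exact in both variables, and there is a natural morphism $\psi_M:M\ot_RY\to M\,\square\,Y$. The module $M$ is flat if and only if $\psi_M$ is invertible for all $Y$. An exact sequence $0\to M'\to M\to M''\to0$ gives a commutative diagram with exact rows
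\[
\begin{array}{ccccccccc}
&&M'\ot_RY&\to&M\ot_RY&\to&M''\ot_RY&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&M'\,\square\,Y&\to&M\,\square\,Y&\to&M''\,\square\,Y.
\end{array}
\]
By the snake lemma, $\psi_M$ is invertible if $\psi_{M'}$ and $\psi_{M''}$ are. Induction on the length proves (iii). The implication (iii)$\Rightarrow$(ii) is trivial.

(iii)$\Leftrightarrow$(iv). The internal Hom of $\Cc_R$ is $\un\Hom(M,M')=(M\ot_R{}^*M')^*$. So (iii) says that all the functors $\un\Hom(M,-)$ are exact, that is, $R$ is an exact algebra. By the main theorem of \cite{CSZ}, an algebra in a finite tensor category is exact if and only if it is a finite product of simple algebras.
\end{proof}

\begin{example}
Let $H$ be a finite dimensional Hopf algebra, and let $\Cc$ be the category of finite dimensional right $H$-comodules. A non-zero right integral on $H$ is a Frobenius form for the algebra $H$ in $\Cc$. All right $H$-modules in $\Cc$ are free, by the fundamental theorem on Hopf modules; see \cite{Mo} for both facts. So $H$ satisfies the Nakayama criterion. It is not separable in $\Cc$ unless it is semisimple.
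\end{example}

Skryabin \cite{Sk} showed that, for non-semisimple $H$, non-projective Hopf modules appear when $H$ is embedded in a suitable larger Hopf algebra. The next theorem exhibits a similar instability for every non-separable Frobenius algebra.

\begin{theorem}\label{th:universal}
For a Frobenius algebra $R$ in a small admissible category $\Cc$, the following are equivalent:
\begin{itemize}
\item[(i)] $R$ is separable;
\item[(ii)] $F(R)$ satisfies the Nakayama criterion for every admissible category $\Dc$ and every strong monoidal functor $F:\Cc\to\Dc$.
\end{itemize}
\end{theorem}
\begin{proof}
Strong monoidal functors preserve Frobenius pairs and separability morphisms. So (i)$\Rightarrow$(ii) follows from Lemma \ref{le:flat} and Theorem \ref{th:main}.

For the converse we construct one functor and one extension that detect separability. Put $A_0=\one$ and $A_1=R$. For $a,b\in\{0,1\}$ let $\Bc_{ab}$ be the category of $(A_a,A_b)$-bimodules. Let $\widehat\Bc_{ab}$ be the category of all presheaves of abelian groups on $\Bc_{ab}$, and put $yX=\mathbb Z[\Hom(-,X)]$. By the Yoneda lemma, $yX$ is projective and $\Hom(yX,yY)=\mathbb Z[\Hom(X,Y)]$. Day convolution \cite{Day} extends the tensor products of bimodules to coherently associative and unital products
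\[
*:\widehat\Bc_{ab}\times\widehat\Bc_{bc}\to\widehat\Bc_{ac},\qquad yX*yY\cong y(X\ot_{A_b}Y),
\]
which preserve colimits in each variable. Let $\Dc=\prod_{a,b}\widehat\Bc_{ab}$, with the matrix product
\[
(X\ot Y)_{ac}=\bigoplus_bX_{ab}*Y_{bc}.
\]
This category is abelian and admissible, and its unit $I=\mathrm{diag}(yA_0,yA_1)$ is projective. The functor $F(X)=\mathrm{diag}(yX,yA_1)$ is strong monoidal.

Write $R_{ab}$ for $R$ regarded as an $(A_a,A_b)$-bimodule, and put $S_{ab}=yR_{ab}$. The multiplications $R_{ab}\ot_{A_b}R_{bc}\to R_{ac}$ make $S$ an algebra in $\Dc$. Its diagonal is the subalgebra $F(R)$, and the projection $E:S\to F(R)$ is a bimodule morphism. So $\lambda=F(\vartheta)E$ is compatible. The pairing $\lambda\un m_S$ is the orthogonal sum of the images under $y$ of four pairings $R_{ab}\ot_{A_b}R_{ba}\to A_a$. Each of these is perfect:
\[
\begin{array}{c|cccc}
(a,b)&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
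\text{pairing}&\vartheta\un m_R&\vartheta&\un m_R&\Id_R\\
\text{copairing}&e&\un\Delta&\un\eta_R&\Id_R
\end{array}
\]
Hence $\lambda$ is a Frobenius form.

Assume (ii). Then $F(R)\to S$ is Frobenius, so $S$ is flat, and Theorem \ref{th:general} shows that $E$ is a Frobenius morphism. Choose $c$ as in \eqref{eq:dualbasis}. As $I$ is projective, $c$ lifts to a morphism $I\to S\ot S$. Its component $yA_1\to S_{10}*S_{01}=y(R\ot R)$ is a finite sum $\sum_jn_j[\gamma_j]$, where $n_j\in\mathbb Z$ and the $\gamma_j:R\to R\ot R$ are $R$-bimodule morphisms.

Restrict the identity $c^1E(c^2s)=s$ to the entry $S_{10}$. The component of the lift in $S_{11}*S_{11}$ contributes nothing, since $E$ vanishes on $S_{10}$. What remains is the equality
\[
\sum_jn_j[\un m_R\gamma_j]=[\Id_R]
\]
in the free abelian group on $\End(R_{10})$. Hence $\un m_R\gamma_j=\Id_R$ for some $j$, and $R$ is separable.
\end{proof}

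\section{Separable algebras versus Frobenius algebras}\label{se:sep}

We now ask how far a separable algebra is from being Frobenius. Up to Corollary \ref{co:EN}, $\Cc$ is rigid abelian of finite length and $A$ is a separable algebra in $\Cc$.

A right $A$-module $M$ is a retract of $M\ot A$, and $A\ot M^*\dashv M\ot A$. Since idempotents split, $M$ has a left adjoint $M^\vee\in{}_A\Cc$, with
\[
\ev_M:M^\vee\ot M\to A,\qquad\coev_M:\one\to M\ot_AM^\vee.
\]
Similarly every left module has a right adjoint, so $M\mapsto M^\vee$ is an anti-equivalence. Therefore $\sigma M=(M^\vee)^*$ defines an autoequivalence of $\Cc_A$, and $\sigma M\dashv M^\vee\dashv M$. If $A$ has a Frobenius form $\vartheta$, then $\vartheta\,\ev_M$ is compatible. It is also perfect, being $\ev_M$ nested inside $\vartheta:A\ot_AA\to\one$. In that case $M^\vee\cong M^\dagger$, and $\sigma$ is the Nakayama twist.

For finite tensor categories, the second part of the next lemma is essentially contained in \cite{Sh}.

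\begin{lemma}\label{le:morita}
{\rm (i)} If $\ev_M$ has a bimodule section $\gamma$, then the algebra $B=M\ot_AM^\vee$ is separable, and $M$ is an invertible $(B,A)$-bimodule.

{\rm (ii)} If $B$ is any algebra and $M$ is an invertible $(B,A)$-bimodule, then $B$ is Frobenius if and only if $\sigma M\cong M$ in $\Cc_A$.
\end{lemma}
\begin{proof}
(i) The multiplication $\Id\ot_A\ev_M\ot_A\Id$ of $B$ has the bimodule section $\Id\ot_A\gamma\ot_A\Id$. Put $U=M^\vee\ot M$. Then $M^\vee\ot_BM$ is the coequalizer of the two morphisms $U\ot_AU\to U$ induced by $\ev_M$. The fork $U\ot_AU\rightrightarrows U\to A$ is split by $\gamma$ and $\gamma\ot_A\Id_U$. So $M^\vee\ot_BM\cong A$.

(ii) Let $N$ be the inverse of $M$. Composing $N\dashv M$ with the adjunction between the regular left and right $B$-modules shows that $M^\vee\cong N$, with $\ev_M$ the canonical morphism $N\ot M\to N\ot_BM\cong A$. The nested pairing between $\sigma M\ot_AN$ and $M\ot_AN\cong B$ is perfect and $B$-balanced. Thus $B^*\cong\sigma M\ot_AN$ in $\Cc_B$. Since $-\ot_AN$ is an equivalence, $B^*\cong B$ if and only if $\sigma M\cong M$.
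\end{proof}

We say that an algebra is \emph{$\Delta$-separable} if it has a Frobenius pair $(\vartheta,e)$ in which $e$ is a separability morphism. The proof below adapts the usual argument that nilpotent morphisms have trace zero; see \cite{EO} for traces of morphisms to a double dual.

\begin{theorem}\label{th:EN}
Every separable algebra $A$ in a rigid abelian category of finite length is Morita equivalent to a $\Delta$-separable Frobenius algebra. The latter can be taken of the form $M\ot_AM^\vee$, with $M$ a direct summand of the right module $A$. In particular, if $A$ is indecomposable as a right module, then $A$ itself is $\Delta$-separable.
\end{theorem}
\begin{proof}
For $M\in\Cc_A$ let $\kappa_M:A\to M^\vee\ot\sigma M$ be the copairing of $\sigma M\dashv M^\vee$. The map $f\mapsto(\Id\ot f)\kappa_M$ is a bijection from $\Hom_A(\sigma M,M)$ to the set of bimodule morphisms $A\to M^\vee\ot M$. Put
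\[
\Tr(f)=\ev_M(\Id\ot f)\kappa_M:A\to A.
\]
For $q:\sigma M\to N$ and $j:N\to M$, the definitions of $j^\vee$ and $\sigma(j)$ give
\begin{equation}\label{eq:trace}
\Tr(jq)=\ev_N(j^\vee\ot q)\kappa_M=\Tr(q\,\sigma(j)).
\end{equation}
For the regular module we have $A^\vee=A$ and $\ev_A=\un m_A$. So separability provides $f:\sigma A\to A$ with $\Tr(f)=\Id_A$.

Let $M_0=A$, and let $M_n$ be the image of $f_n=f\circ\sigma(f)\circ\dots\circ\sigma^{n-1}(f):\sigma^nA\to A$. Then $M_{n+1}=f(\sigma M_n)\subseteq M_n$, so $f$ restricts to $g_n:\sigma M_n\to M_n$. Write $g_n=jq$, where $j:M_{n+1}\to M_n$ is the inclusion. Then $g_{n+1}=q\,\sigma(j)$, and \eqref{eq:trace} shows that $\Tr(g_n)=\Id_A$ for all $n$.

Choose $n\geq1$ with $M_n=M_{n+1}$, and put $M=M_n$ and $g=g_n$. The epimorphism $g:\sigma M\to M$ is invertible, because $\sigma$ preserves length. Hence $f_n:\sigma^nA\to M$ restricts to an isomorphism on $\sigma^nM$. So $\sigma^nM$ is a direct summand of $\sigma^nA$, and $M$ is a direct summand of $A$.

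Through $g$ we have $M\dashv M^\vee\dashv M$, where the first adjunction has copairing $\gamma=(\Id\ot g)\kappa_M$. Such a two-sided adjunction makes $B=M\ot_AM^\vee$ a Frobenius algebra with comultiplication $\Id\ot_A\gamma\ot_A\Id$, see \cite{Mu,La}. Since $\ev_M\gamma=\Tr(g)=\Id_A$, this comultiplication is a section of $\un m_B$. So $B$ is $\Delta$-separable, and it is Morita equivalent to $A$ by Lemma \ref{le:morita}(i). If $A$ is indecomposable, then $\Tr(g)\neq0$ forces $M=A$, and $B=A$.
\end{proof}

\begin{corollary}\label{co:EN}
In a rigid abelian category of finite length, all separable algebras are Frobenius if and only if every right module over every $\Delta$-separable Frobenius algebra is stable.
\end{corollary}
\begin{proof}
The condition is sufficient by Theorem \ref{th:EN} and Lemma \ref{le:morita}(ii). Conversely, let $R$ be $\Delta$-separable and $M\in\Cc_R$. The morphism $\ev_{R\oplus M}$ has a bimodule section, since $\ev_R$ has one. If all separable algebras are Frobenius, Lemma \ref{le:morita} gives $\sigma R\oplus\sigma M\cong R\oplus M$ and $\sigma R\cong R$. By the Krull--Schmidt theorem, $\sigma M\cong M$.
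\end{proof}

Taking the algebra $\one$, we find the necessary condition that $X^{**}\cong X$ for all $X$. It is not sufficient, even for symmetric categories, as we show next.

Let $k$ be algebraically closed of characteristic zero. Let $\Gamma$ be a finite group, $V$ a finite dimensional representation of $\Gamma$, and $z\in\Gamma$ a central element with $z^2=1$ that acts on $V$ by $-1$. Denote by $\Cc(\Gamma,V,z)$ the category of finite dimensional modules over the Hopf algebra $\Lambda V\rtimes k\Gamma$ of \cite{AEG}. Here the elements of $\Gamma$ are grouplike, and $v\in V$ has coproduct $v\ot1+z\ot v$. By Deligne's theorem \cite{De}, every finite symmetric tensor category over $k$ is equivalent to one of these; see \cite[\S9.11]{EGNO}.

\begin{theorem}\label{th:super}
All separable algebras in $\Cc(\Gamma,V,z)$ are Frobenius if and only if $\dim V\leq2$.
\end{theorem}
\begin{proof}
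An algebra in this category is a finite dimensional $k$-algebra $A$ on which $\Gamma$ acts by automorphisms, together with operators $d_v$ depending linearly and equivariantly on $v\in V$. Writing $\bar x=z\cdot x$, they satisfy $d_v^2=0$ and $d_v(xy)=d_v(x)y+\bar xd_v(y)$.

\emph{Step 1: separable algebras.} Let $e\in A\ot A$ be an invariant separability element. Then $a_v=d_v(e^1)e^2$ is linear and equivariant in $v$; in particular $\bar a_v=-a_v$. Applying $x\ot y\mapsto d_v(x)y$ to $xe^1\ot e^2=e^1\ot e^2x$, we get
\begin{equation}\label{eq:inner}
d_v(x)=a_vx-\bar xa_v.
\end{equation}
Since $\overline{e^1}\ot\overline{e^2}=e$ and $a_ve^1\ot e^2=e^1\ot e^2a_v$, it follows from \eqref{eq:inner} that
\begin{equation}\label{eq:ve}
v\cdot e=\overline{e^1}\ot a_ve^2-\overline{e^1}a_v\ot e^2.
\end{equation}
This is zero. Applying $z$ to the first factor, and then $x\ot y\mapsto xa_vy$, gives $2e^1a_v^2e^2=0$. On the other hand $a_v^2x-xa_v^2=d_v^2(x)=0$. So $a_v^2$ is central, and $a_v^2=e^1a_v^2e^2=0$.

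\emph{Step 2: Frobenius forms.} Suppose that $A$ is semisimple as a $k$-algebra, and that \eqref{eq:inner} holds with $\bar a_v=-a_v$. The trace $t$ of the regular representation is a symmetric, non-degenerate and $\Gamma$-invariant form. So the $\Gamma$-invariant Frobenius forms on the $k$-algebra $A$ are the maps $\lambda(x)=t(ux)$, with $u$ a $\Gamma$-invariant unit. By $z$-invariance $t(u\bar xa_v)=-t(uxa_v)$, whence
\[
\lambda(d_v(x))=t\bigl((ua_v+a_vu)x\bigr).
\]
Thus $A$ is Frobenius in $\Cc(\Gamma,V,z)$ if and only if some $\Gamma$-invariant unit anticommutes with all the $a_v$.

\emph{Step 3: the case $\dim V\leq2$.} Let $A$ be separable. Consider the skew group algebra $K=(\Lambda V\ot A^{\rm op})\rtimes\Gamma$, formed with the ordinary tensor product of algebras. By Step 1, $A$ is a $K$-module, with $v$ acting as left multiplication by $a_v$ and $A^{\rm op}$ acting by right multiplication. Placing $V$ in degree one gives a grading $K=K_0\oplus K_1\oplus K_2$ with $K_0$ semisimple. The algebra $K$ is self-injective, being a skew group algebra over a Frobenius algebra.

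Every finite dimensional $K$-module admits a grading. Indeed, projective modules are induced from $K_0$, so they are graded. A module $W$ without non-zero projective summands is annihilated by the socle of $K$, hence by $K_2$. We grade it by taking $W_1=K_1W$ and a $K_0$-complement $W_0$.

Choose a grading of the $K$-module $A$. The operator acting by $(-1)^n$ in degree $n$ commutes with $A^{\rm op}$ and $\Gamma$, and anticommutes with $V$. It is therefore left multiplication by a $\Gamma$-invariant unit that anticommutes with the $a_v$. By Step 2, $A$ is Frobenius.

\emph{Step 4: the case $\dim V\geq3$.} Choose a basis $v_1,v_2,\dots$ of $V$, and put $W=kw_0\oplus\Lambda(x_1,x_2)$. Define a linear map $\rho:V\to\End(W)$ as follows. All $\rho(v)$ vanish on $w_0$. On $\Lambda(x_1,x_2)$, the vectors $v_1,v_2,v_3$ act as left multiplication by $x_1,x_2,x_1x_2$, and the other $v_j$ act as zero. Then $\rho(v)^2=0$ for all $v$, and
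\begin{equation}\label{eq:rho}
\rho(v_1)\rho(v_2)=\rho(v_3)\neq0.
\end{equation}

Let $A$ be the algebra of functions $\Gamma\to\End(W)$, with $(h\cdot x)(g)=x(gh)$. The elements $a_v(g)=\rho(gv)$ depend linearly and equivariantly on $v$, and $a_v^2=0$. So \eqref{eq:inner} makes $A$ an algebra in $\Cc(\Gamma,V,z)$. Let $w_1,\dots,w_4$ be a basis of $\Lambda(x_1,x_2)$, let $E_{jl}$ be the matrix units for $w_0,\dots,w_4$, and let $p_g$ be the characteristic function of $g$. Then
\[
e=\sum_{g\in\Gamma}\sum_{j=0}^4p_gE_{j0}\ot p_gE_{0j}
\]
is a $\Gamma$-invariant separability element. Formula \eqref{eq:ve} applies to it, and gives $v\cdot e=0$ because $E_{j0}\rho(V)=0=\rho(V)E_{0j}$. Hence $A$ is separable in $\Cc(\Gamma,V,z)$.

A $\Gamma$-invariant unit of $A$ is a constant function with value $u\in\mathrm{GL}(W)$. If it anticommuted with all $a_v$, conjugation by $u$ would fix the left side of \eqref{eq:rho} and change the sign of the right side. This is impossible, so $A$ is not Frobenius by Step 2.
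\end{proof}

The question in \cite{BT} was motivated by ring extensions. A ring extension $R\subseteq S$ is \emph{biseparable} if it is separable, split as an extension of $R$-bimodules, and finitely generated projective on both sides. Caenepeel and Kadison \cite[Problems 3.5 and 3.8]{CK} asked whether such an extension is Frobenius, or at least quasi-Frobenius. The latter means that each of the $(R,S)$-bimodules $S$ and $\Hom(S_R,R_R)$ is a direct summand of a finite direct sum of copies of the other. The first problem has a negative answer by \cite{GLNS}, and the second has a positive answer in depth two by \cite{KSz}. The device used in Corollary \ref{co:EN} gives a negative answer to the second in general.

\begin{example}\label{ex:rings}
Over any field $k$, let $R$ be the path algebra of the quiver $1\rightleftarrows2$ modulo the paths of length two, with vertex idempotents $\epsilon_1,\epsilon_2$. If $a'$ is the vertex different from $a$, then $\Hom_k(R\epsilon_a,k)\cong\epsilon_{a'}R$. For a bimodule $X$ put $X^\vee=\Hom(X_R,R_R)$. The projective bimodules $P_{ab}=R\epsilon_a\ot_k\epsilon_bR$ satisfy $P_{ab}^\vee\cong P_{ba'}$. Take
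\[
X=R\oplus P_{11},\qquad\text{so that}\quad X^\vee\cong R\oplus P_{12},\quad X^{\vee\vee}\cong R\oplus P_{22}.
\]
The left action embeds $R$ in the $16$-dimensional algebra $S=\End(X_R)\cong X\ot_RX^\vee$. As a bimodule $S\cong R\oplus P_{11}\oplus P_{12}\oplus P_{12}$, so it is projective on both sides. Compression to the summand $R$ of $X$ is a bimodule retraction $S\to\End(R_R)=R$. The evaluation $X^\vee\ot_RX\to R$ has a bimodule section, and hence so does the multiplication $S\ot_RS\to S$. Thus $R\subseteq S$ is biseparable.

Since $X_R$ is a progenerator, $-\ot_SX$ is an equivalence from $(R,S)$-bimodules to $R$-bimodules. It takes $S$ to $R\oplus P_{11}$, and $S^\vee\cong X^{\vee\vee}\ot_RX^\vee$ to $R\oplus P_{22}$. The bimodules $R$, $P_{11}$ and $P_{22}$ are indecomposable and pairwise non-isomorphic. By the Krull--Schmidt theorem, neither of $S$ and $S^\vee$ is a direct summand of a finite direct sum of copies of the other.
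\end{example}

\section{Applications to wreath products}\label{se:wreath}

We use the conventions of \cite[Section 6]{BT}. A wreath in $\Cc$ consists of an algebra $A$ and an algebra $X$ in the monoidal category $\mathcal T_A^\#$ of transfer morphisms through $A$. It is called \emph{Frobenius} if $X$ is a Frobenius algebra in $\mathcal T_A^\#$. The wreath product $A\#X$ is an algebra structure on $A\ot X$ whose multiplication is left $A$-linear. It comes with the algebra morphism $\iota:A\to A\#X$, $\iota(a)=a\cdot\un\eta_{A\#X}$. By \cite[Corollary 6.8]{BT}, a wreath in an admissible category is Frobenius if and only if $\iota$ is a Frobenius extension.

For these extensions the Nakayama criterion holds even when $A$ fails the conditions of Theorem \ref{th:range}.

\begin{corollary}
Let $(A,X)$ be a wreath in $\Cc$.
\begin{itemize}
\item[(i)] If $A$ is Frobenius, then the wreath is Frobenius if and only if $A\#X$ has a compatible Frobenius form. For sovereign $\Cc$ this means that $A\#X$ has a Frobenius form with $\Nc_{A\#X}\,\iota=\iota\,\Nc_A$.
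\item[(ii)] If $\Cc$ is rigid and $A$ is arbitrary, then the wreath is Frobenius if and only if
\[
A^*\ot_A(A\#X)\cong(A\#X)^*
\]
as $(A^{**},A\#X)$-bimodules.
\end{itemize}
\end{corollary}
\begin{proof}
Left $A$-linearity of the multiplication gives $\iota(a)y=a\cdot y$. So $\iota$ makes $A\#X$ the free left module $A\ot X$, which is flat by the left-handed version of Lemma \ref{le:flat}(i). Now (i) follows from Theorem \ref{th:main}. Part (ii) is Corollary \ref{co:rigid}, applied with the tensor product reversed.
\end{proof}

\end{document}
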